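\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[DIV=11, headinclude=true]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\boB}{\mathcal{B}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ic}{\mathbf{i}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dLeb}{dLeb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
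\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\title[Jordan blocks of linear pseudo-Anosov maps]{Jordan blocks in the Ruelle spectrum of linear pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faure, Gou\"ezel and Lanneau computed the Ruelle resonances of a linear
pseudo-Anosov map with their algebraic multiplicities, and left open the
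existence of Jordan blocks. We give a normal form for the transfer operator on
all its generalized eigenspaces, in terms of twisted cohomology. Let $\lambda$
be the expansion factor and $\mu$ a nontrivial eigenvalue in cohomology. Unless
$\mu$ has a special arithmetic form, we show that the number of Jordan blocks
at the resonance $\lambda^{-n}\mu$ is eventually constant, and that they all
have size of order $n$. In particular, there are arbitrarily large blocks
whenever $\lambda$ is not quadratic. If $\abs{\mu}=1$, each block of size $m$ in
cohomology gives one block of size $nm$. In general, the blocks are not
determined by the Jordan form of the action on cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, statements of results}

\subsection*{Ruelle resonances and Jordan blocks}
For many chaotic maps $T$, the correlations of smooth functions have, for every
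$\epsilon>0$, an expansion
\begin{equation*}
  \int f\circ T^k\cdot f' = \sum_{\abs{\alpha}\geq\epsilon}\ \sum_{j\leq N_\alpha}
  c_{\alpha,j}(f,f')\,k^j\alpha^k + o(\epsilon^k),
\end{equation*}
in which the bilinear forms $c_{\alpha,N_\alpha}$ are nonzero. The numbers
$\alpha$ are the \emph{Ruelle resonances} of $T$. They are the eigenvalues of
the transfer operator $\boT:f\mapsto f\circ T$ on suitable spaces of
distributions, and $N_\alpha+1$ is the size of the largest Jordan block of
$\boT$ on the generalized eigenspace $E_\alpha$. Trace formulas detect the
resonances and the dimensions of the spaces $E_\alpha$, but they say nothing
about the exponents $N_\alpha$. This article is about these exponents, and more
generally about the Jordan form of $\boT$, for linear pseudo-Anosov maps.

\subsection*{Linear pseudo-Anosov maps}
Let $M$ be a compact connected translation surface of genus $g\geq2$, with
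singularity set $\Sigma$. Write $2\pi\kappa_\sigma$ for the cone angle at
$\sigma\in\Sigma$, and $L_h$, $L_v$ for the horizontal and vertical
derivatives. Until Section~\ref{sec:general}, $T$ is a \emph{linear
pseudo-Anosov map preserving orientations}: a homeomorphism of $M$ which
preserves $\Sigma$ and reads $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ in
translation charts, with $\lambda>1$.

Let $H\subset H^1(M)=H^1(M,\C)$ be the orthogonal of $[\dd x]$ and $[\dd y]$ for
the intersection form. Let $\Xi$ be the spectrum of $T^*$ on $H$, and $H_\mu$
the generalized eigenspace for $\mu$ (so $H_\mu=0$ if $\mu\notin\Xi$). One has
$\lambda^{-1}<\abs{\mu}<\lambda$ for all $\mu\in\Xi$. Our starting point is the
following result.

\begin{thm*}[Faure--Gou\"ezel--Lanneau {\cite[Theorem~1.4]{FGL}}]
The resonances of $T$ on $C_c^\infty(M-\Sigma)$ are $1$, which is simple, and
the numbers $\lambda^{-n}\mu$ with $\mu\in\Xi$ and $n\geq1$. For $\alpha\neq1$,
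\begin{equation}\label{eq:dim}
  \dim E_\alpha=\sum_{n\geq1}n\dim H_{\lambda^n\alpha}.
\end{equation}
\end{thm*}

The introduction of~\cite{FGL} leaves open whether $\boT$ is diagonalizable on
$E_{\lambda^{-n}\mu}$, even for a simple eigenvalue $\mu$. Forni~\cite{Fo20}
gave another derivation of the spectrum, from the cohomological equation.
Butterley, Kiamari and Liverani~\cite{BKL} used cohomology to locate resonances
of other maps. Artigiani, Castorrini, Ravotti and Tumarkin~\cite{ACRT} related
the resonances of abelian covers of $M$ to cohomology twisted by $T$-invariant
classes. To our knowledge, the question on Jordan blocks has remained open.

Say that $\mu\in\Xi$ is \emph{leading} if $\lambda\mu\notin\Xi$. Every resonance
other than $1$ can be written uniquely as $\lambda^{-n}\mu$ with $\mu$ leading
and $n\geq1$. Its algebraic multiplicity is
$n\dim H_\mu+(n-1)\dim H_{\mu/\lambda}$.

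\begin{definition}
An eigenvalue $\mu\in\Xi$ is \emph{exceptional} if
$\mu\lambda^{-k/\kappa_\sigma}$ is a root of unity for some $\sigma\in\Sigma$
and some integer $k$ with $0<\abs{k}<\kappa_\sigma$.
\end{definition}

Eigenvalues of modulus one are never exceptional, and neither are Galois
conjugates of $\lambda$ (Lemma~\ref{lem:galois}). Our main theorem says that
the geometric multiplicity stays bounded while the algebraic multiplicity
grows.

\begin{thm}\label{thm:main}
Let $\mu\in\Xi$ be leading and not exceptional. There exists an integer
$r=r(\mu)\geq1$ such that, for all $n>r$, the operator $\boT$ has exactly $r$
Jordan blocks on $E_{\lambda^{-n}\mu}$, each of size at least
$\lfloor(n-1)/r\rfloor$. If moreover $\dim H_\mu=1$ and $\mu/\lambda\notin\Xi$,
their sizes are $\lfloor(n+j)/r\rfloor$ for $0\leq j<r$.
\end{thm}

\begin{cor}\label{cor:main}
Consider any linear pseudo-Anosov map, with orientable foliations or not, whose
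expansion factor has degree at least $3$ over $\Q$. There exist $c>0$ and a
sequence of resonances $\alpha\to0$ with $N_\alpha\geq c\log(1/\abs{\alpha})$.
\end{cor}

This growth is the largest possible up to the constant, by~\eqref{eq:dim}. On
the unit circle, the blocks can be read off the action on cohomology.

\begin{thm}\label{thm:circle}
Assume that $\mu\in\Xi$ has modulus one or, more generally, has a Galois
conjugate over $\Q(\lambda)$ of modulus one. Let $m_1,\dotsc,m_r$ be the sizes
of the Jordan blocks of $T^*$ on $H_\mu$. Then, for every $n\geq1$, the Jordan
blocks of $\boT$ on $E_{\lambda^{-n}\mu}$ have sizes $nm_1,\dotsc,nm_r$.
\end{thm}

\subsection*{A normal form}
These results rest on a description of $\boT$ which holds for every eigenvalue,
exceptional or not.

\begin{thm}\label{thm:normal}
Let $\mu\in\Xi$ be leading, and let $W=H_\mu\oplus H_{\mu/\lambda}$. There
exist a holomorphic germ $B_\mu:(\C,0)\to\End W$ and, for every $n\geq1$, an
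isomorphism
\begin{equation}\label{eq:model}
  E_{\lambda^{-n}\mu}\simeq W[[z]]\big/\bigl(z^nH_\mu[[z]]\oplus z^{n-1}H_{\mu/\lambda}[[z]]\bigr)
\end{equation}
under which $L_hL_v$ is the multiplication by $z$ and $\lambda^n\boT$ is the
multiplication by $B_\mu(z)$.
\end{thm}

Each Taylor coefficient of $B_\mu$ is obtained by a finite computation from the
action of $T$ on $\pi_1(M)$, see Remark~\ref{rmk:rational}. So the theorem
determines the Jordan form at every resonance. The integer in
Theorem~\ref{thm:main} is
\begin{equation}\label{eq:r}
  r(\mu)=\ord_{z=0}\det(B_\mu(z)-\mu),
\end{equation}
and the main point of that theorem is that this order of vanishing is finite.
We do not know whether it is also finite for all exceptional eigenvalues, and
we have no general upper bound for it.

One could hope that the rule of Theorem~\ref{thm:circle} holds for all simple
eigenvalues. It does not.

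\begin{prop}\label{prop:example}
For integers $a,b\geq1$, let $T_{a,b}$ be the affine map of the L-shaped
surface made of three squares whose derivative is
$\left(\begin{smallmatrix}1&2a\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\2b&1\end{smallmatrix}\right)$. Then
$\lambda+\lambda^{-1}=2+4ab$ and $\Xi=\{\mu,\mu^{-1}\}$ with
$\mu+\mu^{-1}=2+ab$. Both eigenvalues are leading, and $r(\mu^{\pm1})=1$ if and
only if $a\neq b$.
\end{prop}

For instance, $T_{1,4}$ and $T_{2,2}$ both have $\lambda=9+4\sqrt5$ and
$\mu=3+2\sqrt2$, which is not exceptional. They have the same simple spectrum
in cohomology, hence the same resonances with the same algebraic
multiplicities. On $E_{\lambda^{-n}\mu}$, the first map has a single block of
size $n$. The second one has $r$ blocks for large $n$, with $2\leq r<\infty$.

\subsection*{Sketch of the proof}
For $p=(s,t)\in\C^2$, let $V_p$ be the first cohomology of $M$ twisted by the
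closed form $s\dd x+t\dd y$. Such spaces, and the action of renormalization on
them, appear in the work of Forni~\cite{Fo22} and Bufetov--Solomyak~\cite{BS}
on the spectral theory of translation flows. In contrast with~\cite{ACRT}, the
twisting class is moved by $T$: we get a linear cocycle over the map
$\tau(s,t)=(\lambda^{-1}s,\lambda t)$. We put this cocycle in Poincar\'e--Dulac
normal form at $p=0$. As in Moser's theorem on hyperbolic fixed
points~\cite{Mos}, the normal form converges, and it essentially depends only
on $z=st$. Substituting $L_h$ for $s$ in the Taylor expansion of twisted closed
forms, we obtain a basis of resonant states. This gives
Theorem~\ref{thm:normal}.

If $r(\mu)=\infty$, then $\mu$ is an eigenvalue of the cocycle on every
hyperbola $st=z$ with $z$ small and nonreal. The quotient of such a hyperbola
by $\tau$ is a compact elliptic curve, so this property propagates analytically
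to large $z$. There, we use as coordinates on $V_p$ the integrals along the
separatrices. These are the Lefschetz thimbles of the theory of exponential
integrals, see Kontsevich--Soibelman~\cite{KS}. The map $T$ permutes them, and
the changes of coordinates tend to the identity when $z\to\ic\infty$. In the
limit only the monodromy around the cone points is left, and it forces $\mu$ to
be exceptional.

When $\abs{\mu}=1$, we identify $B_\mu'(0)$ with an asymptotic variance, which
is positive. This is analogous to the positivity in Krein's theory of periodic
Hamiltonian systems~\cite{YS}. It gives the nondegeneracy condition familiar
from Lidskii's perturbation theory of Jordan blocks~\cite{Lid}, from which we
deduce Theorem~\ref{thm:circle}.

\subsection*{Organization of the paper}
Section~\ref{sec:twisted} introduces the twisted cohomology and normalizes the
action of $T$ on it. Theorem~\ref{thm:normal} is proved in
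Section~\ref{sec:normal}, Theorem~\ref{thm:main} in Section~\ref{sec:finite},
and Theorem~\ref{thm:circle} in Section~\ref{sec:circle}.
Section~\ref{sec:example} contains the computation for
Proposition~\ref{prop:example}. Section~\ref{sec:general} deals with arbitrary
linear pseudo-Anosov maps and proves Corollary~\ref{cor:main}.

\section{Twisted cohomology on translation surfaces}\label{sec:twisted}

\subsection{Forms and cocycles}
Let $C_b^\infty$ be the space of smooth functions $f$ on $M-\Sigma$ such that
all the derivatives $L_h^iL_v^jf$ are bounded. These functions are Lipschitz
for the flat metric, so they extend continuously to $M$. For $p=(s,t)\in\C^2$,
let
\begin{equation*}
  \theta_p=s\dd x+t\dd y,\qquad \dd_p=\dd-\theta_p\wedge{}.
\end{equation*}
Let $Z_p$ be the space of forms $\omega=\omega^x\dd x+\omega^y\dd y$ with
coefficients in $C_c^\infty(M-\Sigma)$ such that $\dd_p\omega=0$, that is,
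\begin{equation}\label{eq:closed}
  (L_v-t)\,\omega^x=(L_h-s)\,\omega^y.
\end{equation}
Set $V_p=Z_p/(Z_p\cap\dd_pC_b^\infty)$. With $\tau(s,t)=(\lambda^{-1}s,\lambda t)$,
we have $T^*\theta_{\tau p}=\theta_p$. Hence $T^*$ induces an isomorphism
$V_{\tau p}\to V_p$. A \emph{holomorphic family} is a family $\omega_p\in Z_p$,
supported in a fixed compact subset of $M-\Sigma$, which depends
holomorphically on $p$ in the $C^\infty$ topology.

Let $\tilde M$ be the universal cover of the closed surface $M$, and $\Gamma$
its deck group. Choose primitives $x,y$ of $\dd x,\dd y$ on $\tilde M$, and let
$e_p=e^{-sx-ty}$. Then $e_p\circ\gamma=\chi_p(\gamma)e_p$ for a character
$\chi_p$ of $\Gamma$. If $\omega\in Z_p$, the form $e_p\omega$ is closed. A
primitive $F$ of this form satisfies $F\circ\gamma=\chi_p(\gamma)F+c(\gamma)$,
where $c$ is a cocycle:
$c(\gamma\gamma')=c(\gamma)+\chi_p(\gamma)c(\gamma')$. Adding a constant to $F$
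changes $c$ by a multiple of $\chi_p-1$. Moreover, $c$ is a multiple of
$\chi_p-1$ if and only if some primitive has the form $e_p\phi$ with $\phi$
defined on $M$, that is, $\omega=\dd_p\phi$. Such a function $\phi$ is a
multiple of $e^{sx+ty}$ near each singularity, so it belongs to $C_b^\infty$.

Conversely, fix $\psi\in C_c^\infty(\tilde M)$, constant near each singularity,
with $\sum_\gamma\psi\circ\gamma^{-1}=1$. Given a cocycle $c$, the function
$F=\sum_\gamma c(\gamma)\,\psi\circ\gamma^{-1}$ satisfies
$F\circ\gamma=\chi_p(\gamma)F+c(\gamma)$. So $e_p^{-1}\dd F$ is an element of
$Z_p$ with cocycle $c$. All these constructions preserve holomorphic dependence
on $p$.

Take standard generators $a_j,b_j$ of $\Gamma$, with $\prod_j[a_j,b_j]=1$. A
cocycle is determined by its values on the generators, which form a vector
$c\in\C^{2g}\simeq H^1(M)$. The only constraint is
\begin{equation*}
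  \delta_p(c)\coloneqq\sum_{j=1}^g(1-\chi_p(b_j))\,c(a_j)+(\chi_p(a_j)-1)\,c(b_j)=0.
\end{equation*}
Writing $\beta_p\in\C^{2g}$ for the vector corresponding to $\chi_p-1$, we get
$V_p=\ker\delta_p/\C\beta_p$. Near $p=0$,
\begin{equation}\label{eq:first_order}
  \beta_p=-[\theta_p]+O(\abs{p}^2),\qquad
  \delta_p(c)=\pm\int c\wedge\theta_p+O(\abs{p}^2).
\end{equation}
Where $\chi_p\neq1$, both $\beta_p$ and $\delta_p$ are nonzero. There, the
spaces $V_p$ form a holomorphic vector bundle $V$ of rank $2g-2$, whose
holomorphic sections are those locally represented by holomorphic families. If
$\chi_p=1$ then $s$ and $t$ are imaginary, as $[\dd x]$ and $[\dd y]$ are
independent. In particular, $V$ is defined on all of $\{\Im(st)>0\}$.

\subsection{Frames near the origin}
Let $\boO$ be the ring of holomorphic germs at $0\in\C^2$, and $\mfm$ its
maximal ideal. Let $\mathbf V$ be the $\boO$-module of germs of holomorphic
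families, modulo those of the form $\dd_p\phi_p$ with $\phi_p\in C_b^\infty$
holomorphic in $p$. By the above,
$\mathbf V=\ker(\delta:\boO^{2g}\to\boO)/\boO\beta$.

\begin{lem}\label{lem:free}
The module $\mathbf V$ is free of rank $2g-2$, and evaluation at $0$ identifies
$\mathbf V/\mfm\mathbf V$ with $H$. A basis of $\mathbf V$ gives a basis of
$V_p$ for all small $p\neq0$.
\end{lem}
\begin{proof}
Write $\beta=s\beta_1+t\beta_2$, with $\beta_1(0)=-[\dd x]$ and
$\beta_2(0)=-[\dd y]$. As $\delta\beta=0$, there is $u\in\boO$ with
$\delta\beta_1=tu$ and $\delta\beta_2=-su$. By~\eqref{eq:first_order},
$u(0)=\pm\Leb(M)\neq0$. Let $(h_k)$ be a basis of $H$. Again
by~\eqref{eq:first_order}, $\delta h_k\in\mfm^2$. So we can correct $h_k$ by an
element of $\mfm\beta_1+\mfm\beta_2$ to get $c_k\in\ker\delta$ with
$c_k(0)=h_k$. Then $(\beta_1,\beta_2,c_1,\dotsc,c_{2g-2})$ is a basis of
$\boO^{2g}$, in which $\beta=(s,t,0,\dotsc,0)$ and
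$\delta=u\cdot(t,-s,0,\dotsc,0)$. All the assertions follow.
\end{proof}

A \emph{frame} is a germ of holomorphic family of linear maps
$\omega_p:H\to Z_p$ such that $[\omega_0h]=h$ for all $h\in H$. By
Lemma~\ref{lem:free}, frames exist and identify $\mathbf V$ with
$H\otimes\boO$. Given a frame, there are holomorphic germs $A(p)\in\End H$ and
$\phi_p:H\to C_b^\infty$ such that
\begin{equation}\label{eq:cocycle}
  T^*\omega_{\tau p}=\omega_pA(p)+\dd_p\phi_p.
\end{equation}
We write $A(p)=\sum A_{kl}s^kt^l$, and use the same notation for the Taylor
coefficients of $\omega_p$ and $\phi_p$. The constant term $A_0=A_{00}$ is the
restriction of $T^*$ to $H$. Replacing $\omega_p$ by $\omega_pG(p)$, where
$G(0)=I$, changes $A(p)$ into $G(p)^{-1}A(p)G(\tau p)$.

\begin{prop}\label{prop:normal_frame}
There exists a frame which is \emph{normal}, in the sense that
$A_{kl}H_\mu\subset H_{\lambda^{k-l}\mu}$ for all $k,l\geq0$ and $\mu\in\Xi$.
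\end{prop}
\begin{proof}
For $m\in\Z$, consider the operator $\boL_m(X)=\lambda^mA_0X-XA_0$ on $\End H$.
Its only eigenvalue on $\Hom(H_\mu,H_{\mu'})$ is $\lambda^m\mu'-\mu$. Decompose
$\End H=\boR_m\oplus\boN_m$, with $\boL_m$ nilpotent on $\boR_m$ and invertible
on $\boN_m$. A frame is normal if and only if $A_{kl}\in\boR_{l-k}$ for all
$k,l$. We have $\boR_m=0$ for $\abs{m}\geq2$, and the inverse of $\boL_m$ on
$\boN_m$ has norm at most $C/(1+\lambda^m)$.

Start from any frame, and write $A=A_0+A_+$. We look for series $X,Y$ without
constant term, with $X_{kl}\in\boN_{l-k}$ and $Y_{kl}\in\boR_{l-k}$, such that
$G=I+X$ changes $A$ into $A_0+Y$. This reads
\begin{equation}\label{eq:homological}
  A_0(X\circ\tau)-XA_0-Y=XY-A_+(I+X\circ\tau).
\end{equation}
Use the submultiplicative norm
$\norm{U}_\epsilon=\sum\norm{U_{kl}}\epsilon^{k+l}$. The left hand side has
coefficients $\boL_{l-k}(X_{kl})-Y_{kl}$. So every series $U$ without constant
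term equals this left hand side for a unique pair $(X,Y)$, and
\begin{equation*}
  \norm{X}_\epsilon+\norm{X\circ\tau}_\epsilon+\norm{Y}_\epsilon\leq C\norm{U}_\epsilon
\end{equation*}
with $C$ independent of $\epsilon$. Thus~\eqref{eq:homological} is a fixed
point equation for $U$. Since $\norm{A_+}_\epsilon\to0$ when $\epsilon\to0$,
its right hand side is a contraction of a small ball if $\epsilon$ is small.
The fixed point gives convergent series $X$ and $Y$.
\end{proof}

\begin{rmk}\label{rmk:rational}
Let $K=\Q(\lambda)$. The eigenvalues $\lambda^{\pm1}$ of $T^*$ are simple. So
$H$ is defined over $K$ and, after multiplying $x$ and $y$ by positive
constants, we may assume that $[\dd x],[\dd y]\in H^1(M,K)$. This only rescales
$s$ and $t$, and does not change the spaces $E_\alpha$. Choose a lift
$\tilde T$ of $T$, and primitives with $x\circ\tilde T=\lambda x$ and
$y\circ\tilde T=\lambda^{-1}y$. Then $e_{\tau p}\circ\tilde T=e_p$, so $T^*$
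acts on cocycles by $c\mapsto c\circ T_*$, where $T_*$ is the automorphism of
$\Gamma$ induced by $\tilde T$. The cocycle relation expresses $c(T_*a_j)$ and
$c(T_*b_j)$ in terms of the values of $c$ on the generators, with coefficients
in $K[[s,t]]$. The choices in Lemma~\ref{lem:free} can be made over $K$. The
spaces $\boR_m$ and $\boN_m$ are defined over $K$,
and~\eqref{eq:homological} determines $X$ and $Y$ degree by degree. Therefore,
there is a normal frame for which all the $A_{kl}$ are defined over $K$, and
each of them is computed from $T_*$ in finitely many steps.
\end{rmk}

\section{A normal form for the transfer operator}\label{sec:normal}

\subsection{The resonant states}
Besides~\eqref{eq:dim}, we use the following results of~\cite{FGL}, numbered as
in its arXiv version. The operator $\boT$ acts on Banach spaces
$\boB^{-k_h,k_v}$ of distributions on $M-\Sigma$. They contain $C_b^\infty$,
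and $C_c^\infty(M-\Sigma)$ is dense in them (Lemma~2.5 and
Proposition~2.3). The spectral radius is $1$ and the essential spectral radius
is at most $\lambda^{-\min(k_h,k_v)}$ (Theorem~3.1). For $\alpha\neq0$, the
space $E_\alpha$ and the spectral projection $\Pi_\alpha:C_b^\infty\to E_\alpha$
do not depend on $k_h,k_v$ once these are large. Moreover:
\begin{enumerate}
\item[(R1)] The derivatives $L_h$ and $L_v$ act continuously on this scale of
  spaces, with $\boT L_h=\lambda^{-1}L_h\boT$ and $\boT L_v=\lambda L_v\boT$
  (Propositions~2.6 and~3.3). Hence $\Pi_{\alpha/\lambda}L_h=L_h\Pi_\alpha$ and
  $\Pi_{\lambda\alpha}L_v=L_v\Pi_\alpha$.
\item[(R2)] The space $E_1$ and the kernel of $L_h$ both consist of the
  constants (Lemmas~3.9 and~2.7).
\item[(R3)] Every $f\in\boB^{-k_h,k_v}\cap\ker L_v$ has a cohomology class
  $[f]\in H^1(M)$, depending linearly on $f$, and $[L_hf]=0$ (Propositions~2.12
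  and~3.8). If $\omega\in Z_0$ has class $h\in H_\mu$, then
  $\Pi_{\mu/\lambda}\omega^x$ belongs to $\ker L_v$ and has class $h$
  (Theorem~3.6 and its proof).
\end{enumerate}

Let $\hat E=\prod_{\alpha\neq0,1}E_\alpha$ and
$\Pi=(\Pi_\alpha)_{\alpha\neq0,1}:C_b^\infty\to\hat E$. The projection $\Pi_1$
is the mean value, so $\Pi_1L_v=0$ by density. With (R1) and (R2), this shows
that $\boT$, $L_h$ and $L_v$ act on $\hat E$ and commute with $\Pi$, and that
$L_h$ is injective on $\hat E$.

For a formal series $f(s)=\sum f_is^i$ with coefficients in $C_b^\infty$,
define
\begin{equation*}
  \ev(f)=\sum_{i\geq0}L_h^i\,\Pi f_i\in\hat E.
\end{equation*}
The component in $E_\alpha$ is a finite sum, since $E_{\lambda^i\alpha}=0$ for
large $i$. We have
\begin{equation}\label{eq:ev}
  \ev(sf)=L_h\ev(f)=\ev(L_hf),\quad \ev(L_vf)=L_v\ev(f),\quad
  \boT\ev(f)=\ev\bigl(\boT f(s/\lambda)\bigr).
\end{equation}
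From now on we fix a normal frame $\omega_p$. For $h\in H$ and $i,j\geq0$, let
$u_{i,j}(h)\in\hat E$ be the coefficient of $t^j$ in $\ev(s^i\omega_p^xh)$. Set
$u_{i,j}=0$ for $j<0$.

\begin{prop}\label{prop:basis}
We have $L_hu_{i,j}=u_{i+1,j}$, $L_vu_{i,j}=u_{i,j-1}$ and
\begin{equation}\label{eq:action}
  \boT u_{i,j}(h)=\lambda^{-1-i-j}\sum_{k,l\geq0}u_{i+k,j-l}(A_{kl}h).
\end{equation}
For every $\alpha\neq0,1$, the maps $u_{i,j}$ define an isomorphism from
$\bigoplus_{i,j\geq0}H_{\lambda^{1+i+j}\alpha}$ to $E_\alpha$.
\end{prop}
\begin{proof}
The formula for $L_h$ is clear. By~\eqref{eq:ev}, the map $\ev$ vanishes on the
image of $L_h-s$. Applying it to~\eqref{eq:closed} gives
$(L_v-t)\ev(\omega_p^xh)=0$, whence the formula for $L_v$. The $\dd x$
component of~\eqref{eq:cocycle} is
\begin{equation*}
  \lambda\,\boT\omega^x_{\tau p}=\omega_p^xA(p)+(L_h-s)\phi_p.
\end{equation*}
Applying $\ev$ and taking the coefficient of $t^j$, we get~\eqref{eq:action}
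for $i=0$. The general case follows by applying $L_h^i$. The sum
in~\eqref{eq:action} is finite, since only terms with $l\leq j$ and
$\abs{k-l}\leq1$ contribute.

Let $F_\alpha=\sum_{i,j}u_{i,j}(H_{\lambda^{1+i+j}\alpha})$, a
finite-dimensional subspace of $\hat E$. As the frame is
normal,~\eqref{eq:action} shows that $F_\alpha$ is invariant under $\boT$. More
precisely, for $h\in H_{\lambda^{1+i+j}\alpha}$, the vector
$(\boT-\alpha)u_{i,j}(h)$ is the sum of
$\lambda^{-1-i-j}u_{i,j}((A_0-\lambda^{1+i+j}\alpha)h)$ and of terms with a
larger value of $i-j$. So $\boT-\alpha$ is nilpotent on $F_\alpha$. It is
invertible on $E_{\alpha'}$ for $\alpha'\neq\alpha$, hence
$F_\alpha\subset E_\alpha$.

In particular, for $h\in H_\mu$, the vector $u_{0,0}(h)$ is equal to its
component in $E_{\mu/\lambda}$. As $\abs{\lambda\mu}>1$, this gives
\begin{equation*}
  u_{0,0}(h)=\Pi_{\mu/\lambda}\,\omega^x_{00}h+L_h\Pi_\mu\,\omega^x_{10}h.
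\end{equation*}
For the same reason, $L_vE_\mu\subset E_{\lambda\mu}=0$. By (R3), we obtain
$[u_{0,0}(h)]=h$.

Assume now that $\sum u_{i,j}(h_{ij})=0$, where the
$h_{ij}\in H_{\lambda^{1+i+j}\alpha}$ are not all zero. Let $J$ be the largest
index for which some $h_{iJ}$ is nonzero, and let $I$ be the smallest such $i$.
Applying $L_v^J$ and using the injectivity of $L_h$, we get
$\sum_{i\geq I}L_h^{i-I}u_{0,0}(h_{iJ})=0$. All the terms are in $\ker L_v$,
and taking cohomology classes gives $h_{IJ}=0$, a contradiction. So the map in
the statement is injective. It is onto by~\eqref{eq:dim}.
\end{proof}

\subsection{Description of the Jordan blocks}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The only possible elements of $\Xi\cap\mu\lambda^\Z$ are $\mu$ and
$\mu/\lambda$. By normality, $A(p)$ preserves $W=H_\mu\oplus H_{\mu/\lambda}$,
and its restriction has the form
\begin{equation*}
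  A(p)_{|W}=\begin{pmatrix}P(st)&sQ(st)\\tR(st)&S(st)\end{pmatrix}
\end{equation*}
for holomorphic germs $P,Q,R,S$ in one variable. Define
\begin{equation}\label{eq:B}
  B_\mu(z)=\begin{pmatrix}P(z)&\lambda zQ(z)\\R(z)&\lambda S(z)\end{pmatrix}.
\end{equation}
Send $z^ih$ to $u_{i,n-1-i}(h)$ for $h\in H_\mu$, and $z^ih'$ to
$u_{i,n-2-i}(h')$ for $h'\in H_{\mu/\lambda}$. By
Proposition~\ref{prop:basis}, this induces an isomorphism~\eqref{eq:model}
under which $z$ corresponds to $L_hL_v$. Formula~\eqref{eq:action} says that
$\lambda^n\boT$ maps $z^ih$ to $z^i(P(z)h+R(z)h)$, and $z^ih'$ to
$\lambda z^i(zQ(z)h'+S(z)h')$. This is the action of $B_\mu(z)$.
\end{proof}

The only eigenvalue of $B_\mu(0)$ is $\mu$, so~\eqref{eq:r} defines an element
$r(\mu)$ of $\{1,2,\dotsc,\infty\}$. The next section is devoted to the
following statement.

\begin{prop}\label{prop:finite}
If $\mu$ is leading and $r(\mu)=\infty$, then $\mu$ is exceptional.
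\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:finite}]
Let $D=B_\mu(z)-\mu$ and $r=r(\mu)<\infty$. The determinant of $D^k$ vanishes
to order $kr$. So $D^kW[[z]]$ has codimension $kr$ in $W[[z]]$, and it contains
$z^{kr}W[[z]]$. If $kr\leq n-1$, it therefore contains the subspace by which
one divides in~\eqref{eq:model}. Hence the cokernel, and the kernel, of
$(\boT-\lambda^{-n}\mu)^k$ on $E_{\lambda^{-n}\mu}$ have dimension $kr$. The
case $k=1$ shows that there are $r$ blocks if $n>r$. The case
$k=\lfloor(n-1)/r\rfloor$ shows that they all have size at least $k$.

If $\dim W=1$, a change of the variable $z$ turns $D$ into $z^r$. The Jordan
blocks of $z^r$ on $\C[z]/(z^n)$ correspond to the residues of the exponents
modulo $r$, and have the announced sizes.
\end{proof}

\section{The number of blocks is bounded}\label{sec:finite}

\subsection{Eigensections on hyperbolas}
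Let $\Im z>0$. A \emph{$\mu$-eigensection over $z$} is a holomorphic section
$w$ of $V$ over the hyperbola $\{st=z\}$ such that $T^*w(\tau p)=\mu w(p)$ for
all $p$.

\begin{lem}\label{lem:continuation}
If $r(\mu)=\infty$, there is a nonzero $\mu$-eigensection over every $z$ with
$\Im z>0$.
\end{lem}
\begin{proof}
In the coordinates $(s,z)$, the quotient of $\{\Im(st)>0\}$ by $\tau$ is the
product of the elliptic curve $\C^*/\lambda^\Z$ and of the upper half-plane.
Identifying $V_{\tau p}$ with $V_p$ by $\mu^{-1}T^*$, we get a holomorphic
vector bundle on this product. Its holomorphic sections over
$\C^*/\lambda^\Z\times\{z\}$ are the $\mu$-eigensections over $z$. For a
holomorphic vector bundle on a holomorphic family of compact complex manifolds,
the set of parameters at which there is a nonzero section is a closed analytic
subset, by Grauert's semicontinuity theorem~\cite[Section~10.5]{GR}. It
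therefore suffices to treat small $z$.

By assumption, there are $h\in H_\mu$ and $h'\in H_{\mu/\lambda}$, not both
zero, with $B_\mu(z)(h+h')=\mu(h+h')$. Let $k(p)=h+th'$. For $st=z$,
formula~\eqref{eq:B} gives
\begin{equation*}
  A(p)k(\tau p)=(Ph+\lambda zQh')+t(Rh+\lambda Sh')=\mu k(p).
\end{equation*}
Fix a small $\epsilon>0$. By Lemma~\ref{lem:free}, $w(p)=[\omega_pk(p)]$ is a
nonzero section of $V$ over the annulus
$\{st=z,\ \abs{s}<\epsilon,\ \abs{t}<\epsilon\}$. By~\eqref{eq:cocycle}, it
satisfies $T^*w(\tau p)=\mu w(p)$ whenever $p$ and $\tau p$ are in this
annulus. If $z$ is small, the annulus projects onto the elliptic curve, and $w$
defines the required section.
\end{proof}

\subsection{Integrals along separatrices}
There is no horizontal or vertical saddle connection in $M$, as its iterates
under $T^{\mp1}$ would be arbitrarily short. Let $\boS$ be the finite set of
horizontal separatrices which leave a singularity in the positive direction.
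Let $\rho$ be the operation of turning a separatrix counterclockwise by $\pi/2$
around its origin. It commutes with $T$. Let $\Phi$ be the quotient of
$\C^{\boS}$ by the functions that only depend on the origin of the separatrix,
and fix a norm on $\Phi$. The formulas
\begin{equation*}
  (\mathsf Rv)(\gamma)=v(\rho^4\gamma),\qquad(\mathsf Tv)(\gamma)=v(T\gamma)
\end{equation*}
define two operators of finite order on $\Phi$. The eigenvalues of $\mathsf R$
are the numbers $e^{2\pi\ic k/\kappa_\sigma}$ with $\sigma\in\Sigma$ and
$0<k<\kappa_\sigma$.

For $j\in\Z$, let $p_j$ be $s$, $t$, $-s$ or $-t$ when $j$ is respectively $0$,
$1$, $2$ or $3$ modulo $4$. If $\Re p_j>0$ and $\omega\in Z_p$, the integrals
\begin{equation*}
  I_j(\omega)(\gamma)=\int_{\rho^j\gamma}e^{-sx-ty}\,\omega\qquad(\gamma\in\boS)
\end{equation*}
converge, where the coordinates $x,y$ vanish at the origin $\sigma$ of
$\gamma$. If $\omega=\dd_p\phi$, the integral is $-\phi(\sigma)$. So we get a
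map $I_j:V_p\to\Phi$ which depends holomorphically on $p$. By construction,
\begin{equation}\label{eq:I_relations}
  I_{j+4}=\mathsf R\,I_j,\qquad I_j\,T^*=\mathsf T\,I_j.
\end{equation}

\begin{lem}\label{lem:stokes}
The map $I_j:V_p\to\Phi$ is injective when $\Re p_j>0$. Moreover, for every
$\epsilon>0$ there exists $C>0$ such that, if $\Re p_j\geq C$ and
$\Re p_{j+1}\geq C$, then
\begin{equation*}
  \norm{I_{j+1}w-I_jw}\leq\epsilon\min(\norm{I_jw},\norm{I_{j+1}w})
  \quad\text{for all $w\in V_p$}.
\end{equation*}
\end{lem}
\begin{proof}
Rotating the charts, we may assume $j=0$. Let $\omega\in Z_p$ with $\Re s>0$,
and let $v=I_0(\omega)\in\C^{\boS}$. For $q\in M-\Sigma$, let
\begin{equation*}
  U(q)=\int_0^\infty e^{-sx}\,\omega^x(q+x)\dd x,
\end{equation*}
the integral being along the horizontal ray from $q$. Call $q$ singular if this
ray hits $\Sigma$, and let then $x_q$ be the distance at which it does. The
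rays just above and just below it continue along two separatrices
$\gamma_q^+,\gamma_q^-\in\boS$ with the same origin. This gives two values
$U^\pm(q)$, with
\begin{equation*}
  U^+(q)-U^-(q)=e^{-sx_q}\bigl(v(\gamma_q^+)-v(\gamma_q^-)\bigr).
\end{equation*}
Set $U^\pm=U$ at the other points. These functions are bounded. A horizontal
and a vertical segment of length $1$ meet in a bounded number of points.
Therefore, a vertical segment of length $1$ contains a bounded number of
singular points $q$ with $x_q$ in a given interval of length $1$.

Consider a vertical segment $(q(y))_{y_0\leq y\leq y_1}$ in $M-\Sigma$. We
claim that
\begin{multline}\label{eq:jump}
  e^{-ty_1}U^-(q(y_1))-e^{-ty_0}U^+(q(y_0))\\
  =-\int_{y_0}^{y_1}e^{-ty}\omega^y(q(y))\dd y
  +\sum_qe^{-sx_q-ty_q}\bigl(v(\gamma_q^+)-v(\gamma_q^-)\bigr),
\end{multline}
where the sum is over the singular points $q=q(y_q)$ with $y_0<y_q<y_1$.
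Indeed, let $U_L$ be defined as $U$, but integrating only from $0$ to $L$. The
function $e^{-ty}U_L(q(y))$ is piecewise $C^1$. By~\eqref{eq:closed}, its
derivative is
\begin{equation*}
  \int_0^L\partial_x\bigl(e^{-sx-ty}\omega^y(q(y)+x)\bigr)\dd x
  =e^{-sL-ty}\omega^y(q(y)+L)-e^{-ty}\omega^y(q(y)).
\end{equation*}
Its jumps occur at the finitely many singular points with $x_q\leq L$. They are
given by the terms of the sum in~\eqref{eq:jump}, with the integrals
$v(\gamma_q^\pm)$ truncated at length $L-x_q$. Letting $L\to\infty$, we
get~\eqref{eq:jump} by dominated convergence.

If $v$ vanishes in $\Phi$, then $U^+=U^-$ everywhere, and~\eqref{eq:jump} gives
$(L_v-t)U=-\omega^y$. We also have $(L_h-s)U=-\omega^x$ by definition. These
two equations show that $U$ is locally Lipschitz and then, by induction, that
$U\in C_b^\infty$. So $\omega=\dd_p(-U)$, which proves the injectivity.

Assume now that $\Re t>0$ as well. Apply~\eqref{eq:jump} along $\rho\gamma$,
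with $y_0\to0$ and $y_1\to\infty$. The ray from $q(y_0)$ runs just above
$\gamma$, so $U^+(q(y_0))$ tends to $v(\gamma)$. We obtain
\begin{equation*}
  I_1(\omega)(\gamma)-I_0(\omega)(\gamma)
  =\sum_{q\in\rho\gamma}e^{-sx_q-ty_q}\bigl(v(\gamma_q^+)-v(\gamma_q^-)\bigr).
\end{equation*}
Each difference on the right is bounded by a constant times the norm of $v$ in
$\Phi$. The series $\sum_qe^{-C(x_q+y_q)}$ converges for $C>0$ by the counting
estimate above, and it tends to $0$ when $C\to\infty$ as $x_q+y_q>0$. Hence
$\norm{I_1w-I_0w}\leq\epsilon\norm{I_0w}$ for large $C$. This implies
$\norm{I_0w}\leq\norm{I_1w}/(1-\epsilon)$, and the lemma follows.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For $m\geq1$, Lemma~\ref{lem:continuation} gives a nonzero $\mu$-eigensection
$w_m$ over $z=\ic m^2$. Parametrize this hyperbola by
$p=(me^\zeta,\ic me^{-\zeta})$ with $\zeta\in\C$. Then $\tau$ is the
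translation by $-\log\lambda$, and
\begin{equation*}
  \Re p_j=m\,e^{(-1)^j\Re\zeta}\cos(\Im\zeta-j\pi/2).
\end{equation*}
So $F_{m,j}(\zeta)=I_jw_m(p)$ is holomorphic on the strip
$\Omega_j=\{\abs{\Im\zeta-j\pi/2}<\pi/2\}$. By~\eqref{eq:I_relations},
\begin{equation}\label{eq:F_relations}
  F_{m,j+4}(\zeta+2\pi\ic)=\mathsf RF_{m,j}(\zeta),\qquad
  \mathsf TF_{m,j}(\zeta-\log\lambda)=\mu F_{m,j}(\zeta).
\end{equation}
On any compact subset of $\Omega_j\cap\Omega_{j+1}$, Lemma~\ref{lem:stokes}
gives
\begin{equation}\label{eq:F_close}
  \norm{F_{m,j+1}-F_{m,j}}\leq\epsilon_m\min(\norm{F_{m,j}},\norm{F_{m,j+1}})
\end{equation}
for large $m$, with $\epsilon_m\to0$.

Let $\Omega_j'=\{\abs{\Im\zeta-j\pi/2}\leq\pi/4\}$. These closed strips cover
$\C$. As the $I_j$ are injective, we may normalize $w_m$ so that
\begin{equation*}
  \max_{0\leq j\leq3}\ \sup\{\norm{F_{m,j}(\zeta)}:\zeta\in\Omega_j',\ 0\leq\Re\zeta\leq\log\lambda\}=1.
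\end{equation*}
By~\eqref{eq:F_relations}, for each $j\in\Z$, the functions $F_{m,j}$ are
bounded on compact subsets of $\Omega'_j$, uniformly in $m$. The rest of
$\Omega_j$ is contained in $\Omega'_{j-1}\cup\Omega'_{j+1}$,
so~\eqref{eq:F_close} extends this bound to compact subsets of $\Omega_j$. By
Montel's theorem, along a subsequence, every $F_{m,j}$ converges locally
uniformly on $\Omega_j$. By~\eqref{eq:F_close}, the limits are the restrictions
of a single entire function $F:\C\to\Phi$. It is nonzero thanks to the
normalization, and
\begin{equation*}
  F(\zeta+2\pi\ic)=\mathsf RF(\zeta),\qquad\mathsf TF(\zeta-\log\lambda)=\mu F(\zeta).
\end{equation*}

As $\mathsf R$ has finite order, $F$ is periodic and has a Fourier expansion
$F(\zeta)=\sum_\nu F_\nu e^{\nu\zeta}$ with rational $\nu$. Choose $\nu$ with
$F_\nu\neq0$. Then $\mathsf RF_\nu=e^{2\pi\ic\nu}F_\nu$ and
$\mathsf TF_\nu=\mu\lambda^\nu F_\nu$. The first equality shows that
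$\nu\notin\Z$ and $\kappa_\sigma\nu\in\Z$ for some $\sigma$. The second one
shows that $\mu\lambda^\nu$ is a root of unity. Finally, $\abs{\nu}<1$ as
$\lambda^{-1}<\abs{\mu}<\lambda$. So $\mu$ is exceptional.
\end{proof}

\section{Eigenvalues of modulus one}\label{sec:circle}

Let $\mu\in\Xi$ with $\abs{\mu}=1$. Then $\lambda^{\pm1}\mu\notin\Xi$. So $\mu$
is leading, $W=H_\mu$, and on this space
\begin{equation*}
  A(p)=B_\mu(st),\qquad B_\mu(z)=A_0+zA_{11}+O(z^2).
\end{equation*}
Write $\langle h,h'\rangle=\int h\wedge\overline{h'}$. This sesquilinear form
on $H^1(M)$ is nondegenerate and $T^*$-invariant.

\subsection{A variance formula}
For $f,f'\in C_b^\infty$, denote by $f_0,f_0'$ these functions minus their mean
values, and set
\begin{equation*}
  \Var(f,f')=\sum_{n\in\Z}\mu^n\int f_0\cdot\overline{f_0'\circ T^n}\dLeb.
\end{equation*}
The terms decay exponentially. Indeed, $\boT$ has a spectral gap, and
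integration against an element of $C_b^\infty$ is continuous on
$\boB^{-k_h,k_v}$ by~\cite[Lemma~2.5 and Proposition~2.9]{FGL}. The form $\Var$
is Hermitian and nonnegative, since $\Var(f,f)$ is the limit of
$N^{-1}\norm{\sum_{n<N}\mu^{-n}f_0\circ T^n}_{L^2}^2$. It satisfies
$\Var(\boT f,f')=\mu\Var(f,f')$.

\begin{prop}\label{prop:variance}
Let $h\neq0$ satisfy $T^*h=\mu h$. Then
\begin{equation*}
  \mu^{-1}\langle A_{11}h,h\rangle=\Var(\phi_{00}h,\phi_{00}h)>0.
\end{equation*}
\end{prop}
\begin{proof}
Apply~\eqref{eq:cocycle} to $h$ and take the coefficients of $1$, $s$ and $st$.
Writing $\omega_{ij}$ and $\phi_{ij}$ for $\omega_{ij}h$ and $\phi_{ij}h$, we
get
\begin{align}
  T^*\omega_{00}&=\mu\omega_{00}+\dd\phi_{00},\label{eq:00}\\
  \lambda^{-1}T^*\omega_{10}&=\mu\omega_{10}+\dd\phi_{10}-\phi_{00}\dd x,\label{eq:10}\\
  T^*\omega_{11}&=\mu\omega_{11}+\eta+\dd\phi_{11}-\phi_{01}\dd x-\phi_{10}\dd y,\label{eq:11}
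\end{align}
where $\eta$ is a closed form with class $A_{11}h$.

Let $\psi$ be $\phi_{00}$ minus its mean value. For a $1$-form $\xi$ with
coefficients in $C_b^\infty$, write $\dd\xi=f_\xi\dd x\wedge\dd y$, and define
for $n\in\Z$
\begin{equation*}
  \ell_n(\xi)=\int\xi\wedge\overline{\mu^{-n}(T^n)^*\omega_{00}}.
\end{equation*}
Stokes' formula holds for forms with coefficients in $C_b^\infty$, as small
circles around $\Sigma$ give negligible contributions. With~\eqref{eq:00}, it
gives
\begin{equation*}
  \ell_{n+1}(\xi)-\ell_n(\xi)=\mu^{n+1}\int f_\xi\cdot\overline{\psi\circ T^n}\dLeb.
\end{equation*}
Hence $\ell_n$ has limits $\ell_\pm$ when $n\to\pm\infty$, and
\begin{equation}\label{eq:ell}
  \ell_+(\xi)-\ell_-(\xi)=\mu\Var(f_\xi,\psi).
\end{equation}
These linear forms have three more properties. First,
$\ell_\pm(T^*\xi)=\mu\ell_\pm(\xi)$, as $\ell_n(T^*\xi)=\mu\ell_{n-1}(\xi)$.
Second, if $\xi$ is closed, then
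$\ell_\pm(\xi)=\ell_0(\xi)=\langle[\xi],h\rangle$. Third,
$\ell_+(f\dd x)=\ell_-(f\dd y)=0$ for all $f$, since the $\dd y$ and $\dd x$
components of $(T^n)^*\omega_{00}$ are respectively $O(\lambda^{-n})$ and
$O(\lambda^n)$.

Applying $\ell_+$ to~\eqref{eq:11}, and then using~\eqref{eq:ell}, we obtain
\begin{equation*}
  \langle A_{11}h,h\rangle=\ell_+(\phi_{10}\dd y)=\mu\Var(L_h\phi_{10},\psi).
\end{equation*}
The $\dd x$ component of~\eqref{eq:10} reads
$L_h\phi_{10}=\phi_{00}+(\boT-\mu)\omega_{10}^x$. Therefore
$\Var(L_h\phi_{10},\psi)=\Var(\phi_{00},\phi_{00})$, which proves the formula.

If this variance vanishes, the Cauchy--Schwarz inequality and~\eqref{eq:ell}
give $\ell_+=\ell_-$. By the third property, $\ell_+$ then vanishes on all
forms. By the second one, $h$ is orthogonal to $H^1(M)$. So $h=0$, a
contradiction.
\end{proof}

\subsection{The sizes of the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
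Assume first that $\abs{\mu}=1$. Let $D=B_\mu(z)-\mu$, and let $D_0=A_0-\mu$ on
$H_\mu$. Order the sizes so that $m_1\geq\dotsb\geq m_r$. Choose generators
$v_1,\dotsc,v_r$ of the Jordan chains of $D_0$. They form a basis of
$H_\mu/\im D_0$, and the vectors $k_j=D_0^{m_j-1}v_j$ form a basis of
$\ker D_0$. Define a matrix $U_0=(U_{ij})$ by
\begin{equation*}
  A_{11}k_j=\sum_iU_{ij}v_i\mod\im D_0.
\end{equation*}

\emph{For every $m\geq1$, the submatrix $(U_{ij})_{m_i,m_j\geq m}$ is
invertible.} Otherwise, there is a nonzero $k\in\ker D_0\cap\im D_0^{m-1}$ with
$A_{11}k\in\im D_0+\ker D_0^{m-1}$. Since $A_0$ preserves
$\langle\cdot,\cdot\rangle$ and $\abs{\mu}=1$, the spaces $\ker D_0^i$ and
$\im D_0^i$ are orthogonal for all $i$. Hence $\langle A_{11}k,k\rangle=0$,
contradicting Proposition~\ref{prop:variance}.

For $m=1$, this says that $A_{11}$ induces an isomorphism from $\ker D_0$ to
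$H_\mu/\im D_0$. So $\det D$ vanishes exactly to order $r$. Let
$\mathbf W=H_\mu[[z]]$. Then $\mathbf W/D\mathbf W$ has dimension $r$, so it
coincides with its quotient $H_\mu/\im D_0$. The operator $D$ is injective on
$\mathbf W$, and we have $D^{m_1}\mathbf W\subset z\mathbf W$ and
$z^r\mathbf W\subset D\mathbf W$. It follows that $\mathbf W$ is a free
$\C[[D]]$-module with basis $v_1,\dotsc,v_r$. Let $Z$ be the matrix of the
multiplication by $z$ in this basis. Expanding in $z$, we find
$D^{m_j}v_j=zf_j$ with $f_j=A_{11}k_j$ modulo $z\mathbf W+\im D_0=D\mathbf W$.
This means that
\begin{equation*}
  Z^{-1}=U\cdot\operatorname{diag}(D^{-m_1},\dotsc,D^{-m_r}),
\end{equation*}
where $U$ is a matrix over $\C[[D]]$ with constant term $U_0$.

By Theorem~\ref{thm:normal}, the sizes $n_1\geq\dotsb\geq n_r$ of the Jordan
blocks on $E_{\lambda^{-n}\mu}\simeq\mathbf W/z^n\mathbf W$ are the exponents
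of the elementary divisors of $Z^n$. So $n_1+\dotsb+n_k$ is the order of the
pole of the exterior power $\Lambda^kZ^{-n}$ at $D=0$. The pole of
$\Lambda^kZ^{-1}$ has order at most $m_1+\dotsb+m_k$, hence
\begin{equation}\label{eq:majorization}
  n_1+\dotsb+n_k\leq n(m_1+\dotsb+m_k).
\end{equation}
Assume that $k=r$ or $m_k>m_{k+1}$. Then the coefficient of
$D^{-(m_1+\dotsb+m_k)}$ in $\Lambda^kZ^{-1}$ has trace
$\det(U_{ij})_{i,j\leq k}\neq0$. It is not nilpotent,
so~\eqref{eq:majorization} is an equality. Between two consecutive such indices
(including $k=0$), the right hand side of~\eqref{eq:majorization} is affine in
$k$ and the left hand side is concave. So equality holds for all $k$, and
$n_j=nm_j$.

In the general case, let $\iota$ be a field automorphism of $\C$ fixing
$\Q(\lambda)$, with $\abs{\iota(\mu)}=1$. Use the normal frame of
Remark~\ref{rmk:rational}. Then $\iota$ acts semilinearly on $H$, commutes with
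all the $A_{kl}$, and sends $H_{\lambda^j\mu}$ onto $H_{\lambda^j\iota(\mu)}$
for all $j$. So $\mu$ is leading, and $\iota$ intertwines the
models~\eqref{eq:model} for $\mu$ and $\iota(\mu)$. As a semilinear conjugacy
preserves the sizes of Jordan blocks, the result follows from the first case.
\end{proof}

\section{A family of examples in genus two}\label{sec:example}

The L-shaped surface is made of three unit squares, numbered $1,2,3$, with
coordinates $(X,Y)$. The right neighbor of the square $i$ is $\mathsf h(i)$ and
its upper neighbor is $\mathsf v(i)$, where $\mathsf h=(1\,2)$ and
$\mathsf v=(1\,3)$. There is one singularity, of angle $6\pi$. Let $T_h$ be the
affine multitwist with derivative
$\left(\begin{smallmatrix}1&2a\\0&1\end{smallmatrix}\right)$ which fixes the
horizontal edges, and $T_v$ the one with derivative
$\left(\begin{smallmatrix}1&0\\2b&1\end{smallmatrix}\right)$ which fixes the
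vertical edges. Then $T_{a,b}=T_hT_v$ is an instance of Thurston's
construction~\cite{Thu}. In linear coordinates $(x,y)$ along its
eigendirections, it is a linear pseudo-Anosov map preserving orientations, with
$\lambda+\lambda^{-1}=2+4ab$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Write the twisting form as $-2\xi\dd X-2\eta\dd Y$, and let $u=e^{2\xi}$ and
$v=e^{2\eta}$. For a twisted closed form $\omega$, let $\mathbf x_i$ and
$\mathbf y_i$ be the integrals of $e^{2\xi X+2\eta Y}\omega$ along the bottom
and left edges of the square $i$, where $X$ and $Y$ vanish at its lower left
corner. Stokes' formula gives
\begin{equation}\label{eq:square}
  \mathbf x+u\,\mathsf h\mathbf y-v\,\mathsf v\mathbf x-\mathbf y=0\quad\text{in $\C^3$}.
\end{equation}
Let $\mathbf e=(1,1,-2)$ and $\mathbf e'=(-1,2,-1)$, so that
$\mathsf h\mathbf e=\mathbf e$ and $\mathsf v\mathbf e=\mathbf e'-\mathbf e$.
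Pairing~\eqref{eq:square} with $\mathbf e$, we get
\begin{equation}\label{eq:square_e}
  (v+1)\,\mathbf e\cdot\mathbf x=v\,\mathbf e'\cdot\mathbf x-(u-1)\,\mathbf e\cdot\mathbf y.
\end{equation}
Define $\mathsf F=\mathbf e'\cdot\mathbf x/(u+1)$ and
$\mathsf G=\mathbf e\cdot\mathbf y/(v+1)$. For an exact form, $\mathbf x$ and
$\mathbf y$ are multiples of $(1,1,1)$. So $\mathsf F$ and $\mathsf G$ are
$\boO$-linear forms on $\mathbf V$. At $p=0$, they are coordinates on
$H=\{\sum\mathbf x_i=\sum\mathbf y_i=0\}$, by~\eqref{eq:square_e} and the
symmetric relation. By Lemma~\ref{lem:free}, they are the coordinates in a
frame.

The pullback by $T_h$ changes $(\xi,\eta)$ into $(\xi,\eta')$, with
$\eta'=\eta+2a\xi$. It does not change $\mathbf x$. The image of a left edge is
homotopic to $2a$ bottom edges followed by the same left edge, so $\mathbf y$
becomes $\sum_{k<2a}u^k\mathsf h^k\mathbf x+u^{2a}\mathbf y$. Pairing with
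$\mathbf e$ and using~\eqref{eq:square_e}, we find that $\mathsf F$ is
unchanged and that $\mathsf G$ becomes $\mathsf G+k_1\mathsf F$, with $k_1$ as
below. The computation for $T_v$ is symmetric, with $\xi'=\xi+2b\eta'$.
Therefore,
\begin{equation*}
  A=\begin{pmatrix}1&k_2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\k_1&1\end{pmatrix},\qquad
  k_1=\frac{\tanh\eta'-\tanh\eta}{2\tanh\xi},\quad
  k_2=\frac{\tanh\xi'-\tanh\xi}{2\tanh\eta'},
\end{equation*}
where $(\xi,\eta)$ corresponds to $\tau p$ and $(\xi',\eta')$ to $p$. This
matrix is even in $p$ and has determinant $1$, and
\begin{equation*}
  \tr A=2+ab-\frac{ab}{3}\bigl(\eta^2+\eta\eta'+\xi\xi'+\xi'^2\bigr)+O(\abs{p}^4).
\end{equation*}
In particular, $\Xi=\{\mu,\mu^{-1}\}$ with $\mu+\mu^{-1}=2+ab$. Since
$\mu^2+\mu^{-2}=2+4ab+a^2b^2$ is larger than $\lambda+\lambda^{-1}$, the ratio
of the two eigenvalues is not $\lambda^{\pm1}$. So both are leading, and
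$B_\mu$ and $B_{1/\mu}$ are scalar.

Write $\xi=\xi_1s+\xi_2t$ and $\eta=\eta_1s+\eta_2t$. Then $\xi'$ and $\eta'$
are obtained by replacing $(s,t)$ with $(\lambda s,\lambda^{-1}t)$. We have
$\xi_1\xi_2\neq0$, as the eigendirections are irrational. From
$\eta'-\eta=2a\xi$ we get
$(2-\lambda-\lambda^{-1})\eta_1\eta_2=4a^2\xi_1\xi_2$, that is,
$\eta_1\eta_2=-(a/b)\xi_1\xi_2$. So the coefficient of $st$ in $\tr A$ is
\begin{equation*}
  c=-\frac{ab}{3}(2+\lambda+\lambda^{-1})(\xi_1\xi_2+\eta_1\eta_2)
  =\frac43\,a(1+ab)(a-b)\,\xi_1\xi_2.
\end{equation*}
As $A$ has no linear term, neither has the solution $X$
of~\eqref{eq:homological}. Hence the passage to a normal frame changes $A_{11}$
by a commutator with $A_0$, which does not affect the coefficient of $st$ in
the trace or in the determinant. We obtain
\begin{equation*}
  B_\mu(z)+B_{1/\mu}(z)=2+ab+cz+O(z^2),\qquad B_\mu(z)B_{1/\mu}(z)=1+O(z^2).
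\end{equation*}
Thus $(1-\mu^{-2})B_\mu'(0)=(1-\mu^2)B_{1/\mu}'(0)=c$, and this vanishes if and
only if $a=b$.
\end{proof}

\section{General linear pseudo-Anosov maps}\label{sec:general}

Let now $T$ be any linear pseudo-Anosov map on a half-translation surface $M$,
with expansion factor $\lambda$. Let $\bar M$ be $M$ if the foliations are
orientable, and their orientation double cover otherwise. Let $\bar T$ be a
lift of $T$ to $\bar M$. Then $\bar T^2$ preserves orientations and has
expansion factor $\lambda^2$. Denote by $\bar\Xi$ the spectrum of $\bar T^*$ on
the orthogonal of $[\dd x]$ and $[\dd y]$ in $H^1(\bar M)$. The resonances of
$T$ are listed in~\cite[Theorems~6.1 and~6.3]{FGL}. Apart from $1$, they have
the form $\pm\lambda^{-n}\mu$ with $\mu\in\bar\Xi$.

\begin{thm}\label{thm:general}
Let $\mu\in\bar\Xi$ be such that $\mu^2$ is not exceptional for $\bar T^2$.
There exists $C>0$ such that, at any resonance $\pm\lambda^{-n}\mu$ of $T$, the
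transfer operator has at most $C$ Jordan blocks, each of size at least $n/C-C$.
\end{thm}
\begin{proof}
The space $E_\alpha(T)$ is the part of $E_\alpha(\bar T)$ which is invariant
under the deck group, see~\cite[Section~6]{FGL}. Moreover,
$E_{\alpha^2}(\bar T^2)=E_\alpha(\bar T)\oplus E_{-\alpha}(\bar T)$. So
$E_\alpha(T)$ is a direct summand of $E_{\alpha^2}(\bar T^2)$, with an
invariant complement. The square of an invertible Jordan block is conjugate to
a Jordan block of the same size. Hence the sizes of the blocks of $T$ at
$\alpha$ form a sublist of the sizes of the blocks of $\bar T^2$ at $\alpha^2$.
If $\mu^2$ is not leading for $\bar T^2$, then $\lambda^2\mu^2$ is leading, and
it is not exceptional either. In both cases, Theorem~\ref{thm:main} gives the
result.
\end{proof}

\begin{lem}\label{lem:galois}
Let $\mu$ be a Galois conjugate of $\lambda$ or $-\lambda$. There is no
relation $\mu^q=\lambda^k$ with integers $0<\abs{k}<q$.
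\end{lem}
\begin{proof}
Up to sign, the conjugates of $\lambda$ are eigenvalues of $\bar T^*$, so their
moduli are in $[\lambda^{-1},\lambda]$. Applying to such a relation a field
automorphism which sends $\mu$ to $\pm\lambda$, we would get
$\lambda^q\leq\lambda^{\abs{k}}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The class $[\dd x]$ is an eigenvector of $\bar T^*$ for an eigenvalue
$\pm\lambda$. As this eigenvalue has degree at least $3$, it has a Galois
conjugate $\mu\in\bar\Xi$. When the foliations are not orientable, the
anti-invariant part of $H^1(\bar M)$ is defined over $\Q$ and contains
$[\dd x]$, so $\mu$ is an eigenvalue on this part. In all cases,
by~\cite[Theorems~6.1 and~6.3]{FGL}, one of the numbers $\pm\lambda^{-n}\mu$ is
a resonance of $T$ for every odd $n$. By Lemma~\ref{lem:galois}, $\mu^2$ is not
exceptional for $\bar T^2$. Theorem~\ref{thm:general} concludes the proof.
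\end{proof}

\begin{thebibliography}{ACRT26}

\bibitem[ACRT26]{ACRT}
M.~Artigiani, R.~Castorrini, D.~Ravotti and Y.~Tumarkin,
\emph{Maharam-Pollicott-Ruelle resonances and self-similar translation flows on
abelian covers}, arXiv:2607.11482.

\bibitem[BKL22]{BKL}
O.~Butterley, N.~Kiamari and C.~Liverani, \emph{Locating Ruelle--Pollicott
resonances}, Nonlinearity \textbf{35} (2022), 513--566.

\bibitem[BS20]{BS}
A.~I. Bufetov and B.~Solomyak, \emph{A spectral cocycle for substitution
systems and translation flows}, J. Anal. Math. \textbf{141} (2020), 165--205.

\bibitem[FGL19]{FGL}
F.~Faure, S.~Gou\"ezel and E.~Lanneau, \emph{Ruelle spectrum of linear
pseudo-Anosov maps}, J. \'Ec. polytech. Math. \textbf{6} (2019), 811--877,
arXiv:1808.00202.

\bibitem[For20]{Fo20}
G.~Forni, \emph{Ruelle resonances from cohomological equations},
arXiv:2007.03116.

\bibitem[For22]{Fo22}
G.~Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur.
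Math. Soc. \textbf{24} (2022), 4225--4276.

\bibitem[GR84]{GR}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math.
Wiss., vol.~265, Springer, 1984.

\bibitem[KS24]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Holomorphic Floer theory I: exponential
integrals in finite and infinite dimensions}, arXiv:2402.07343.

\bibitem[Lid66]{Lid}
V.~B. Lidskii, \emph{Perturbation theory of non-conjugate operators}, USSR
Comput. Math. Math. Phys. \textbf{6} (1966), 73--85.

\bibitem[Mos56]{Mos}
J.~Moser, \emph{The analytic invariants of an area-preserving mapping near a
hyperbolic fixed point}, Comm. Pure Appl. Math. \textbf{9} (1956), 673--692.

\bibitem[Thu88]{Thu}
W.~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of
surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[YS75]{YS}
V.~A. Yakubovich and V.~M. Starzhinskii, \emph{Linear differential equations
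with periodic coefficients}, Wiley, 1975.

\end{thebibliography}

\end{document}
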